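\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The maximum Lempel-Ziv complexity of a string, up to a square-root error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest Lempel-Ziv complexity of a string of $N$ symbols over a fixed alphabet of size
$\sigma\geq 2$ is proved to be $\min_k (N+\sigma^k)/(k+1)+O(N^{1/2}/\log^{3/2}N)$. Earlier bounds
left a gap of order $N\log\log N/\log^2N$. The constants are explicit: for $10^6$ binary symbols the
maximum lies between $62\,624$ and $62\,706$. The lower bound is given by a deterministic
construction, while the greedy algorithm previously proposed for the purpose is shown not to reach
the maximum. The factor length profile of every maximizing string is obtained. The worst case of the
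LZ77 factorization is found with the same precision.
\end{abstract}

\section{Introduction}

The Lempel-Ziv complexity $C(u)$ of a string $u$ \cite{lz76} (LZ76 complexity) is a standard tool
for estimating the entropy rate of a source from a single data sequence \cite{ziv78,aragon26}. The
range of this measure is fixed by
\[
 M(N)=\max\{C(u): u\in\Sigma^N\},
\]
where $\Sigma$ is an alphabet of $\sigma\geq2$ symbols. Strings that attain $M(N)$ will be called
MLZs. Logarithms are taken in base $\sigma$, and implied constants may depend on $\sigma$.

Lempel and Ziv \cite{lz76} bounded $M(N)$ from above using the fact that the factors of a string,
the last one apart, are different words. Carried out carefully, this argument gives
$M(N)\leq N/(\log N-\log\log N-O(1))$ \cite{cover06}, and it is still the argument used in the
recent account \cite{aragon26}. They also showed that de Bruijn sequences have at least about
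$N/\log N$ factors (see also \cite{mantaci19}). The two bounds differ by a quantity of order
$N\log\log N/\log^2N$, and we know of no later work that closes this gap.

Estevez-Rams et al.\ \cite{estevez13} proposed a greedy algorithm for producing MLZs, and suggested
its output as a normalization for entropy estimates. Nunes et al.\ \cite{nunes13} studied the binary
greedy strings numerically. They observed a sharp cut-off in the factor lengths, and fitted the
complexity up to $N=10^6$ with an empirical two-parameter formula.

In this paper the fit is replaced by a theorem. For every alphabet we prove
\begin{equation}\label{main}
 M(N)=U(N)+O\!\left(\frac{N^{1/2}}{\log^{3/2}N}\right),\qquad
 U(N)=\min_{t\geq1}\frac{N+\sigma^t}{t+1},
\end{equation}
where $t$ runs over the integers. Both classical bounds are improved. We then derive properties
shared by all MLZs, and extend (\ref{main}) to the LZ77 factorization.

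The upper bound counts the distinct substrings forced by the factors. That idea is due to
Raskhodnikova et al.\ \cite{rrrs13}, who used it for estimates in which constant factors are lost;
here the count has to be nearly exact. The matching construction is the main new ingredient. Its
tools come from the theory of de Bruijn sequences: Euler circuits and cycle joining
\cite{fredricksen82}, and a lagged form of Lempel's difference map \cite{lempel70}.

\section{Lempel-Ziv factorization and complexity}\label{sec:lz}

For $u=u_1\dots u_N$, the \emph{window} $u(i,j)$ is the substring $u_i\dots u_j$ together with its
position. As in \cite{nunes13}, $u\pi$ is $u$ without its last symbol. We write $x^+=\max\{x,0\}$.

A window is \emph{new} if the word it spells has no occurrence in $u$ starting further to the left.
Two facts follow at once. A window that contains a new window is itself new, and different new
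windows spell different words.

The LZ76 factorization is built from left to right. Each factor is the shortest new window that
starts immediately after the preceding factor. Such factors will be called \emph{complete}. If
symbols remain but no such window exists, they form a last, incomplete factor. The complexity $C(u)$
is the number of factors, and therefore
\begin{equation}\label{complete}
 C(u)=1+(\text{number of complete factors of }u\pi).
\end{equation}

\begin{lemma}\label{lem:disjoint}
If $u\pi$ has $r$ pairwise disjoint new windows, then $C(u)\geq r+1$.
\end{lemma}

\begin{proof}
Suppose that a window of $u\pi$ contains the last position of no complete factor. Then it lies
inside the incomplete factor, or inside $f\pi$ for a complete factor $f$. Neither of these is new,
so the window is not new. Hence each of the $r$ windows contains the end of a complete factor, and
(\ref{complete}) applies.
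\end{proof}

To locate the minimum in (\ref{main}), put
\[
 N_k=k\sigma^k-(k+1)\sigma^{k-1}.
\]
This sequence is increasing, and $(N+\sigma^k)/(k+1)\leq(N+\sigma^{k-1})/k$ exactly when
$N\geq N_k$. Thus
\begin{equation}\label{range}
 U(N)=\frac{N+\sigma^k}{k+1}\qquad\text{for } N_k\leq N\leq N_{k+1}.
\end{equation}
Unless stated otherwise, $k$ is tied to $N$ by (\ref{range}), and $k\geq3$. In particular
$k\sim\log N$ and $\sigma^k=\Theta(N/\log N)$.

\section{Sequences of nearly maximum Lempel-Ziv complexity}\label{sec:construction}

The greedy algorithm of \cite{estevez13,nunes13} runs through all words by increasing length, in
lexicographic order, and appends each word that would be new. It does not always reach the maximum.
For $N=16$ its binary output is
\[
 0.1.00.11.000.101.0000,
\]
with seven factors, whereas
\[
 0.1.00.11.000.111.101.0
\]
has eight. The greedy string spends the word $111$ on a later window that crosses a boundary between
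factors, so this word never becomes a factor. The construction below keeps the words that cross
boundaries apart from the words that are to be counted.

\subsection{The generating algorithm}

Identify $\Sigma$ with $\mathbb Z/\sigma\mathbb Z$ and set
\[
 m=\lceil k/2\rceil\geq2,\qquad J=k+1-m\leq m+1 .
\]
The \emph{difference} of a string $w$ at a position $i>m$ is $w_i-w_{i-m}$. The differences form a
word $Dw$ of length $|w|-m$. For $1\leq j\leq J$, let $P_j$ be the set of words of length $j$ whose
first and last symbols are nonzero, and let
\[
 W_j=\{w\in\Sigma^{m+j}: Dw\in P_j\}.
\]
A word $w$ is determined by $Dw$ and its first $m$ symbols, and these can be chosen freely. Hence
$|W_1|=(\sigma-1)\sigma^m$ and $|W_j|=(\sigma-1)^2\sigma^{m+j-2}$ for $j\geq2$. Summing,
\begin{equation}\label{count}
 |W_1|+\dots+|W_{s-m}|=\sigma^s-\sigma^{s-1}\qquad(m<s\leq k+1).
\end{equation}

The \emph{state} of a string is the word $y\in\Sigma^m$ formed by its last $m$ symbols. Let
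$\rho y=y_2\dots y_my_1$. A string in state $y$ will be extended by moves of two kinds.

\begin{itemize}
\item A \emph{word move} of type $j$ appends the whole of a word $w\in W_j$ that begins with $y$. If
$p=Dw$, the appended differences are $0^mp$. By linearity the new state is $\rho^jy+c_p$, where
$c_p=0^{m-j}p$ for $j\leq m$, and $c_p=p_2\dots p_m(p_1+p_{m+1})$ for $j=m+1$.
\item A \emph{rotation} appends the symbol $y_1$. The appended difference is $0$ and the new state
is $\rho y$.
\end{itemize}

The algorithm is as follows.

\begin{enumerate}
\item Start with $u=0^m$ and $j=1$.
\item\label{tour} (Stage $j$) Make a sequence of moves in which every word of $W_j$ is appended
exactly once, with the auxiliary moves allowed by Lemma \ref{lem:tour} below. Mark these copies of
the words of $W_j$.
\item If $j<J$, increase $j$ by one and go to step \ref{tour}.
\item Keep the first $N$ symbols of $u$.
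\end{enumerate}

For example, if $\sigma=m=2$ then $W_1=\{001,011,100,110\}$, and the first stage can be
\[
 00\,|\,001\,|\,011\,|\,110\,|\,100 .
\]
The windows of length three that cross a bar spell only $000$, $010$, $101$ and $111$. None of these
is in $W_1$, so the four marked windows are new.

The cost of the auxiliary moves is measured by numbers $q_j$. For $\sigma\geq3$ put $q_j=0$. For
$\sigma=2$ put
\[
 q_1=2^m,\qquad q_2=2^m+m+1,\qquad
 q_j=\begin{cases} m(4^{m/j}-1)& j\geq3,\ j\mid m,\\ 0& j\geq3,\ j\nmid m.\end{cases}
\]

\begin{lemma}\label{lem:tour}
Stage $j$ can be carried out from any state, with auxiliary moves that append at most $q_j$ symbols
in all. The auxiliary moves are rotations, except for one word move of type $1$ when $\sigma=j=2$.
\end{lemma}

\begin{proof}
Let $G_j$ be the directed multigraph on $\Sigma^m$ whose edges are the word moves of type $j$. It
has one edge for each word of $W_j$. Each map $y\mapsto\rho^jy+c_p$ is a bijection, so $G_j$ is
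balanced, that is, in-degree equals out-degree at every vertex. The rotations form disjoint directed
cycles of length at most $m$, and adding any of these cycles keeps the graph balanced. Let $G_j^*$
be $G_j$ with all of them added. Every weakly connected component of a balanced graph has an Euler
circuit, so only connectivity has to be studied.

In $G_j$ or in $G_j^*$, write $y\sim y'$ when the two vertices are in the same component, and let
\[
 H=\{h\in\Sigma^m: y\sim y+h\text{ for every }y\}.
\]
This is a subgroup of $\Sigma^m$, and each component is a union of its cosets. For a fixed
$p\in P_j$, every vertex can be written as $z=\rho^jy+c_p$. For $p'\in P_j$ and $h\in H$ we have
\[
 z\sim y\sim z+c_{p'}-c_p,\qquad z\sim y\sim y+h\sim z+\rho^jh .
\]
So $H$ contains all the vectors $c_{p'}-c_p$ and is invariant under $\rho^j$. Since $\rho^m$ is the
identity, $H$ is invariant under $\rho^g$, where $g=\gcd(j,m)$. In $G_j^*$ the group $H$ is also
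invariant under $\rho$, and it contains $c_p$ because $\rho^jy\sim y\sim\rho^jy+c_p$.

\emph{Case $\sigma\geq3$.} Take $p=1^j$, and obtain $p'$ by changing one symbol to $2$. This puts in
$H$ the unit vectors of $\min\{j,m\}\geq g$ consecutive coordinates. Invariance under $\rho^g$ gives
$H=\Sigma^m$, so $G_j$ is connected.

\emph{Case $\sigma=2$, $j\geq3$.} Changing one inner symbol of $p$ puts in $H$ the unit vectors of
$j-2$ consecutive coordinates. If $j\nmid m$, then $g$ is a proper divisor of $j$, so $g\leq j-2$
and $G_j$ is connected. If $j\mid m$, then $H$ contains all but at most $2m/j$ unit vectors, so
$G_j$ has at most $4^{m/j}$ components. The graph $G_j^*$ is connected, since its group contains a
unit vector and is invariant under $\rho$. Therefore, as long as there are two or more components,
some rotation cycle meets two of them. Adding at most $4^{m/j}-1$ such cycles makes the graph
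connected.

\emph{Case $\sigma=2$, $j\leq2$.} We use $G_j^*$, which has $2^m$ rotations. For $j=1$, $c_p$ is a
unit vector and $G_1^*$ is connected. For $j=2$ we have $c_p=0^{m-2}11$, so $H$ contains all vectors
of even weight. Every edge preserves the parity of the weight, and the components are thus the two
parity classes. Follow an Euler circuit of the current class, change parity by a word move of type
$1$, which appends $m+1$ symbols, and follow an Euler circuit of the other class.
\end{proof}

\subsection{Complexity of the generated string}

\begin{lemma}\label{lem:new}
Every marked window is new.
\end{lemma}

\begin{proof}
The word $Du$ is a concatenation of single zeros and of blocks $0^mp'$, one block for each appended
word $w'$, with $p'=Dw'$. Let $w\in W_j$ and $p=Dw$, and consider any occurrence of $w$ in $u$. The
differences at its last $j$ positions spell $p$.

The word $p$ begins and ends with nonzero symbols, and it cannot contain $0^m$ because $j\leq m+1$.
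This copy of $p$ therefore lies inside a single $p'$. The $m$ positions before it belong to the same
block, so the occurrence of $w$ lies inside the appended word $w'$.

The words appended before the marked copy of $w$ are either shorter than $w$, or of the same length
and different from $w$. None of them contains $w$, and so the marked copy is the first occurrence.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $Q=m+\sigma^m+q_1+\dots+q_J$. Then $Q+1\leq7\sigma^m$, and the algorithm returns a string $u$ of
length $N$ with
\begin{equation}\label{lower}
 C(u)\geq1+\left\lfloor\min_{m\leq t\leq k}\frac{N-1-Q+\sigma^t}{t+1}\right\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{count}) there are $R=\sigma^{k+1}-\sigma^k$ marked words before truncation. Let
$1\leq r\leq R$, and let the $r$-th marked word have length $t+1$, so that $m\leq t\leq k$. By
(\ref{count}) again, the first $r$ marked words have total length
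\begin{equation}\label{length}
 (t+1)r-\sum_{s=m+1}^{t}(\sigma^s-\sigma^{s-1})=(t+1)r-\sigma^t+\sigma^m .
\end{equation}
For $r=R$ this is $N_{k+1}+\sigma^m>N$, so there are enough symbols for the last step of the
algorithm. Adding the initial $0^m$ and the auxiliary symbols, the $r$-th marked word ends no later
than position $(t+1)r-\sigma^t+Q$.

Now let $r$ be the integer part in (\ref{lower}). If $r\leq0$ there is nothing to prove. Otherwise
$r\leq(N_{k+1}+\sigma^k)/(k+1)=R$, and the $r$-th marked word ends no later than position $N-1$.
Lemmas \ref{lem:disjoint} and \ref{lem:new} give (\ref{lower}).

The bound on $Q$ is clear for $\sigma\geq3$. For $\sigma=2$ we use $m+1\leq\frac34 2^m$ and
$m\leq1.6\cdot2^{m/3}$:
\[
 Q+1\leq2(m+1)+3\cdot2^m+m\sum_{1\leq d\leq m/3}4^d
 \leq\left(\tfrac32+3+\tfrac43\cdot1.6\right)2^m<7\cdot2^m. \qedhere
\]
\end{proof}

With a fixed rule for choosing the circuits, the output depends only on $N$ and $\sigma$. Like the
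greedy strings, it has algorithmic complexity $O(\log N)$.

\section{Properties of the MLZs}

\subsection{Bound values}

Consider a string made of $r\geq1$ complete factors, with lengths $\ell_1,\dots,\ell_r$ and last
positions $e_1<\dots<e_r$. Note that $\ell_1=1$. For $t\geq0$ define
\[
 S_t=\sum_{i=1}^r(t+1-\ell_i)^+ .
\]
A factor of length $\ell\leq t$ lies in about $t+1-\ell$ windows of length $t$, all of them new. This
suggests that $S_t$ cannot be much larger than $\sigma^t$. The next lemma accounts for the windows
that hold more than one factor.

\begin{lemma}\label{lem:upper}
Define $A_0=0$ and, for $t\geq1$,
\[
 A_t=\sigma^t+a+A_a+A_b,\qquad\text{where } a=\lfloor t/2\rfloor,\quad b=\lfloor(t-1)/2\rfloor .
\]
Then $S_t\leq A_t$ and $t+A_t\leq\sigma^t+6\sigma^{\lfloor t/2\rfloor}$.
\end{lemma}

\begin{proof}
We have $S_0=0$. Let $t\geq1$, pad the string on the right with $t$ arbitrary symbols, and put
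\[
 g_i=\min\{(t+1-\ell_i)^+,\ \ell_{i+1}\},\qquad \ell_{r+1}=\infty .
\]
The positions $e_i+s$ with $0\leq s<g_i$ are all different, because $g_i\leq\ell_{i+1}$. At most
$t-1$ of them are smaller than $t$. Each of the others ends a window of length $t$, and this window
contains factor $i$ because $s\leq t-\ell_i$. These windows are new, so they spell different words,
and
\begin{equation}\label{windows}
 \sum_i g_i\leq\sigma^t+t-1 .
\end{equation}
Since $t+1=(a+1)+(b+1)$ and $\ell_1=1$,
\begin{align}
 S_t-\sum_ig_i&=\sum_{i<r}(t+1-\ell_i-\ell_{i+1})^+\nonumber\\
 &\leq\sum_{i<r}(a+1-\ell_i)^++\sum_{i>1}(b+1-\ell_i)^+\leq S_a+S_b-b. \label{overlap}
\end{align}
Adding (\ref{windows}) and (\ref{overlap}) gives $S_t\leq\sigma^t+a+S_a+S_b$, and $S_t\leq A_t$
follows by induction.

Next, $A_t\leq2\sigma^t$. This holds for $A_0=0$, $A_1=\sigma$, $A_2=\sigma^2+\sigma+1$ and
$A_3=\sigma^3+2\sigma+1$. For $t\geq4$ it follows by induction from
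$a+2\sigma^a+2\sigma^b\leq\sigma^t$. Finally, $t+a\leq3a+1\leq2\sigma^a$, so
$t+A_t\leq\sigma^t+6\sigma^a$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma\geq2$, $k\geq3$ and $N_k\leq N\leq N_{k+1}$. Then
\[
 -\frac{14\,\sigma^{\lceil k/2\rceil}}{k+1}\;<\;M(N)-\frac{N+\sigma^k}{k+1}\;\leq\;
 \frac{6\,\sigma^{\lfloor k/2\rfloor}}{k+1}.
\]
In particular, (\ref{main}) holds.
\end{theorem}

\begin{proof}
Let $u$ have length $N$. Its first $r=C(u)-1$ factors are complete and have total length at most
$N-1$. Hence $(k+1)r-(N-1)\leq S_k\leq A_k$, that is,
\begin{equation}\label{upper}
 M(N)\leq\frac{N+k+A_k}{k+1}.
\end{equation}
Lemma \ref{lem:upper} now gives the upper bound. By Lemma \ref{lem:lower},
\[
 M(N)>U(N)-\frac{Q+1}{m+1}\geq U(N)-\frac{14\,\sigma^m}{k+1},
\]
which is the lower bound. Equation (\ref{main}) follows from $\sigma^k=\Theta(N/\log N)$.
\end{proof}

Knowing only that the factors are different, one would have to replace $A_t$ by
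$\sum_{\ell=1}^{t}(t+1-\ell)\sigma^\ell\sim\sigma^{t+2}/(\sigma-1)^2$. Even in its best form, the
classical argument therefore exceeds $M(N)$ by a term of order $N/\log^2N$.

The new bounds are already close at the lengths met in data analysis. For $\sigma=2$ the recursion
gives $A_1,\dots,A_8=2,7,13,27,48,87,157,300$. Thus (\ref{upper}) and the example of Section
\ref{sec:construction} show that $M(16)=8$. Table \ref{tab} evaluates the formulas at three larger
lengths.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cccc}
$N$ & $k$ & $Q$ & $A_k$ & $N/\log N$ & lower (\ref{lower}) & upper (\ref{upper}) & classical\\
\hline
$10^4$ & 10 & 122 & 1104 & 753 & 992 & 1010 & 1203\\
$10^5$ & 13 & 420 & 8372 & 6021 & 7698 & 7741 & 8951\\
$10^6$ & 16 & 929 & 66001 & 50172 & 62624 & 62706 & 70690
\end{tabular}
\caption{Bounds on $M(N)$ for the binary alphabet. The last column is the best form of the classical
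upper bound: one plus the largest number of different nonempty words of total length at most
$N-1$.}\label{tab}
\end{table}

For comparison, \cite{estevez13} reports that fair coin strings of length $10^5$ have complexity
$1.017\,N/\log N$, and that this is $0.88$ times the greedy value. Those figures put the greedy value
near $6.96\times10^3$, about $10\%$ below the true maximum.

\subsection{Length profile and block frequencies}

Since the two bounds nearly meet, an MLZ must be nearly extremal in Lemma \ref{lem:upper}. This
determines its distribution of factor lengths.

\begin{theorem}\label{thm:profile}
Let $u$ be any MLZ of length $N$, and let $n_\ell$ be the number of its factors of length $\ell$.
Then, uniformly in $u$ and in $2\leq\ell\leq k$,
\[
 n_\ell=\left(1-\frac1\sigma\right)^2\sigma^\ell+O(k\sigma^{k/2}),
 \qquad\text{and}\qquad \sum_{\ell>k+1}n_\ell=O(\sigma^{k/2}).
\]
\end{theorem}

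\begin{proof}
Write $\theta=\sigma^{k/2}$. Removing the last factor of $u$ leaves a string $v$ with $r=M(N)-1$
complete factors, to which the notation of Lemma \ref{lem:upper} now refers. Let
$X=\sum_i(\ell_i-k-1)^+$. By Theorem \ref{thm:main},
\[
 S_k-X=(k+1)r-|v|\geq\sigma^k+(N-|v|)-O(\theta).
\]
Lemma \ref{lem:upper} gives $S_k\leq\sigma^k+O(\theta)$, and therefore
\begin{equation}\label{tight}
 S_k=\sigma^k+O(\theta),\qquad X=O(\theta),\qquad N-|v|=O(\theta).
\end{equation}
The bound on $X$ proves the second assertion.

For $1\leq t\leq k$, let $F_t$ count the windows of $v$ of length $t$ that contain a whole factor.
Let $E_t$ count the new windows of length $t$ that contain none. The number of different words of
length $t$ in $v$ is $d_t=F_t+E_t\leq\sigma^t$. Clearly $F_t\leq S_t$. The proof of Lemma
\ref{lem:upper}, without the padding, gives $F_t\geq\sum_ig_i-2(t-1)$. So, by (\ref{overlap}),
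\[
 F_t=S_t+O(\theta).
\]
For $t=k$, (\ref{tight}) now yields $E_k=O(\theta)$ and $d_k=\sigma^k-O(\theta)$. Since
$d_k\leq\sigma^{k-t}d_t$, we also have $d_t=\sigma^t-O(\theta)$ for all $t\leq k$.

It remains to bound $E_t$. Put $e_0=0$. A window containing no whole factor lies inside one of
\[
 I_i=v(e_{i-1}+2,\,e_{i+1}-1)\quad(1\leq i<r),\qquad I_r=v(e_{r-1}+2,\,e_r),
\]
and no $I_i$ contains a whole factor. If $|I_i|\geq k$, a new window of length $t$ in $I_i$ extends
inside $I_i$ to a window counted by $E_k$. At most $kE_k$ windows are of this kind. If $|I_i|<k$ and
$i<r$, then $\ell_i+\ell_{i+1}\leq k+1$, so one of these two factors has length at most $(k+1)/2$.
The factors are different words, so this happens for $O(\theta)$ indices. Each such $I_i$, and also
$I_r$ if $|I_r|<k$, holds fewer than $k$ windows of length $t$. Thus $E_t=O(k\theta)$.

It follows that $S_t=d_t-E_t+O(\theta)=\sigma^t+O(k\theta)$ for $1\leq t\leq k$, and the same
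estimate is trivial for $t=0$. The number of factors of $v$ of length $\ell$ is
$S_\ell-2S_{\ell-1}+S_{\ell-2}$, which gives the first assertion.
\end{proof}

The profile thus grows geometrically and is cut off after length $k+1$. A cut-off of this kind was
seen in \cite{nunes13} for the greedy strings. In a binary MLZ, asymptotically one quarter of the
words of length $\ell$ are factors, for every $\ell$ between $(\frac12+\varepsilon)k$ and $k$.

Unequal block frequencies were reported for the greedy strings in \cite{estevez13}. For MLZs any
such effect must fade with $N$, as the results of Ziv and Lempel on incompressible sequences
\cite{lz78} lead one to expect. The estimates above supply a rate.

\begin{corollary}
For a fixed word $x$, the relative frequency of $x$ in any MLZ of length $N$ is
$\sigma^{-|x|}+O(1/\sqrt{\log N})$, with a constant that may depend on $x$.
\end{corollary}

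\begin{proof}
Let $\nu(w)$ count the occurrences of $x$ in $w$. For $w$ uniform in $\Sigma^\ell$, $\nu(w)$ has
mean $\ell\sigma^{-|x|}+O(1)$. Its variance is $O(\ell)$, since occurrences in disjoint windows are
independent. By the Cauchy-Schwarz inequality,
\[
 \sum_{1\leq|w|\leq k+1}\bigl|\nu(w)-|w|\sigma^{-|x|}\bigr|=O(\sigma^k\sqrt k).
\]
The complete factors are different words, so this bounds the total deviation inside those of length
at most $k+1$. By (\ref{tight}) the other factors cover $O(k\sigma^{k/2})$ positions. Only
$O(\sigma^k)$ occurrences cross a boundary between factors. Dividing by $N=\Theta(k\sigma^k)$ gives
the result.
\end{proof}

\subsection{Sensitivity to the factorization scheme}

In text compression the usual scheme, known as LZ77, omits the innovative last symbol of each factor
(see \cite{kosolobov19} for the variants). A factor is then the longest window starting at the
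current position that is not new, or a single symbol if that symbol is new. Let $Z(N)$ be the largest
number of such factors in a string of length $N$.

\begin{theorem}
$\displaystyle Z(N)=\min_{t\geq1}\frac{N+\sigma^t}{t}
+O\!\left(\frac{N^{1/2}}{\log^{3/2}N}\right)$.
\end{theorem}

\begin{proof}
In this proof $N$ is large and $k$ is the minimizing value of $t$. Comparison with $t=k\pm1$ gives
$\sigma^k-\sigma^{k-1}\leq(N+\sigma^k)/k\leq\sigma^{k+1}-\sigma^k$, so again
$\sigma^k=\Theta(N/\log N)$.

\emph{Upper bound.} Let $\ell_1,\dots,\ell_r$ and $e_1,\dots,e_r$ be the lengths and last positions
of all factors but the last. Each of these factors, with the symbol that follows it, is a new window.
So at most $\sigma^{\ell+1}$ of them have length $\ell$. As in Lemma \ref{lem:upper}, count the
windows of length $k$ that end at $e_i+1+s$, for $0\leq s<\min\{(k-\ell_i)^+,\ell_{i+1}\}$. This gives
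\begin{align*}
 kr-N\leq\sum_i(k-\ell_i)^+&\leq\sigma^k+k+\sum_{i<r}(k-\ell_i-\ell_{i+1})^+\\
 &\leq\sigma^k+k+2\sum_i(k/2-\ell_i)^+=\sigma^k+O(\sigma^{k/2}).
\end{align*}

\emph{Lower bound.} Run the algorithm with $m=\lceil(k+1)/2\rceil$, so that $J=k+1-m\leq m$, and
with a modified word move. In state $y$, choose $w\in W_j$ beginning with
$\rho^{-1}y=y_my_1\dots y_{m-1}$, and append $w$ without its first symbol. The string then ends in
$w$. With $p=Dw$, the appended differences are $0^{m-1}p$ and the new state is $\rho^{j-1}y+c_p$. As
$j\leq m$, no $p\in P_j$ contains $0^{m-1}$, so the proof of Lemma \ref{lem:new} still applies.

In the proof of Lemma \ref{lem:tour}, the group $H$ contains the same vectors $c_{p'}-c_p$, and now
$g=\gcd(j-1,m)$. For $j=1$ (any $\sigma$) and for $\sigma=j=2$, use $G_j^*$ as in the last case of
that proof. For $\sigma\geq3$ and $j\geq2$, $G_j$ is connected because $g\leq j$. For $\sigma=2$ and
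$j\geq3$, $G_j$ is connected unless $g=j-1$. In that case $H$ misses at most $m/(j-1)\leq m/2$ unit
vectors, and at most $2^{m/2}$ rotation cycles are needed. The auxiliary moves thus append
$O(\sigma^m)$ symbols in all.

Each marked word now costs one symbol less than in (\ref{length}). If the $r$-th one has length
$t+1$, it ends no later than position $tr-\sigma^t+O(\sigma^m)$. As in Lemma \ref{lem:lower}, the
first $N$ symbols contain at least $(N+\sigma^k)/k-O(\sigma^m/m)$ marked windows. A new window of
length at least two cannot lie inside one LZ77 factor, so a boundary between factors separates two of
its positions. Two marked windows share at most one position, and these boundaries are therefore all
different.
\end{proof}

\subsection{Functional behavior of the maximum}

The ansatz of \cite{nunes13} grows like $N^{1.06}/\log N$, so it can only hold over a limited range.
Theorem \ref{thm:main} gives the form that holds for all large $N$. Let
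\[
 \psi(x)=\max_{t\in\mathbb Z}\left(1+(t-x)-\sigma^{t-x}\right).
\]
This function has period one. It is Lipschitz, being locally the maximum of finitely many smooth
functions.

\begin{corollary}
With $\lambda=\log N-\log\log N$,
\[
 M(N)=\frac{N}{\lambda+\psi(\lambda)+O(\log\log N/\log N)} .
\]
\end{corollary}

\begin{proof}
The definition of $U=U(N)$ is equivalent to $N=\max_{t\geq1}\{(t+1)U-\sigma^t\}$. For large $N$ the
maximum is unchanged if $t$ runs over $\mathbb Z$. Division by $U$ gives
\[
 N/U=\log U+\psi(\log U).
\]
Since $U=\Theta(N/\log N)$, this implies $N/U=\log N+O(\log\log N)$, and so
$\log U=\lambda+O(\log\log N/\log N)$. Substitute this on the right-hand side. Finally, (\ref{main})
gives $N/M(N)-N/U=O(N^{-1/2}\log^{1/2}N)$.
\end{proof}

For the binary alphabet $\psi(x)=1+\xi-2^{\xi}$ with $\xi=\lceil x\rceil-x$, and
$0\leq\psi<0.087$. For every alphabet,
\[
 \frac{M(N)}{N/\log N}=1+\frac{\log\log N+O(1)}{\log N}.
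\]
Hence $N/\log N$ is asymptotic to the maximum, but it stays below it for all large $N$. The displayed
ratio is also the factor that separates entropy estimates normalized by $N/\log N$ from those
normalized by the true maximum.

\section{Summary}

The maximum LZ76 complexity over a fixed alphabet equals the piecewise linear function
$\min_k(N+\sigma^k)/(k+1)$, up to an error $O(N^{1/2}/\log^{3/2}N)$ with explicit constants. For LZ77
the denominator $k+1$ is replaced by $k$. A deterministic construction attains these values within
the error term, whereas the greedy strings already fail to be maximal at length $16$. In every MLZ
the mean factor length is $\log N-\log\log N$ plus a periodic correction and a vanishing error. The
length profile is geometric with a sharp cut-off, and the block frequencies become uniform. The exact
integer $M(N)$ is not determined here, nor is it shown that the error term is of the smallest
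possible order.

\end{document}
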